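\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The gradient flow theorem for dDT connections]
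{A short proof of the gradient flow theorem for deformed Donaldson--Thomas connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai proved that the ${\rm Spin}(7)$ deformed Donaldson--Thomas (dDT) equation on a cylinder
is the gradient flow equation of the Karigiannis--Leung functional
on the space of almost calibrated connections.
We give a short proof of this theorem.
The two ${\rm Spin}(7)$-dDT equations are combined into the condition that a single octonion be real.
This octonion factors, and the factorization solves the equations for the time derivative.
The same argument shows that a solution which is almost calibrated at one time
is almost calibrated at all times.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a $G_2$-structure $\varphi$ on a 7-manifold $X$,
with metric $g$, volume form $\vol$ and Hodge star $*$, and put $\psi=*\varphi$.
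Our sign convention is \eqref{eq:phi}.
The cylinder $\R\times X$ carries the $\Spin$-structure $dt\wedge\varphi+\psi$,
with metric $dt^2+g$, volume form $dt\wedge\vol$ and Hodge star $*_8$.
For $k=2,4$, write $\pi^k_7$ for the orthogonal projection of $k$-forms on the cylinder
onto the 7-dimensional irreducible summand $\Lambda^k_7$.

\begin{definition}[{\cite[Definition 1.3]{KYFM}}]\label{def:dDT}
A Hermitian connection $\widetilde\n$ on a Hermitian line bundle over $\R\times X$ is a
\textbf{$\Spin$ deformed Donaldson--Thomas ($\Spin$-dDT) connection}
if its curvature, viewed as an imaginary 2-form, satisfies
\begin{equation}\label{eq:Spin7}
\pi^2_7\Bigl(F_{\widetilde\n}+\frac16 *_8F_{\widetilde\n}^3\Bigr)=0,
\qquad
\pi^4_7\bigl(F_{\widetilde\n}^2\bigr)=0.
\end{equation}
\end{definition}

Equations of this kind were first obtained by Lee and Leung \cite{LL} as mirrors of calibrated cycles;
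the form \eqref{eq:Spin7} is due to Kawai and Yamamoto.
The corresponding equation on $X$ is the dDT equation $F_\n^3/6+F_\n\wedge\psi=0$.
When $X$ is compact and $d\psi=0$, it is the Euler--Lagrange equation of a functional
found by Karigiannis and Leung \cite{KL}.
Kawai introduced a metric on the open set of ``almost calibrated'' connections
and proved the following result, which is the main theorem of \cite{Kaw} (Theorem 4.3 there).
It parallels the relation between the Chern--Simons functional and the ASD equation
on which instanton Floer homology is built \cite{Don}.

\begin{theorem}[Theorem \ref{thm:main}]
A path of almost calibrated connections is a gradient flow line of the Karigiannis--Leung functional
if and only if it defines a $\Spin$-dDT connection on $\R\times X$.
\end{theorem}

The difficulty is that \eqref{eq:Spin7} imposes fourteen conditions at each point,
while the flow equation imposes seven.
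In \cite{Kaw}, one term of the first equation is eliminated by means of the second,
and the result is identified with the flow equation.
The lost equations are then recovered from an identity of degree six in the curvature
\cite[Lemma A.4]{Kaw}, which is proved by splitting the curvature according to
$\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and expanding.
A related redundancy appears in \cite[Proposition 3.3]{KYdef}:
the first equation of \eqref{eq:Spin7} implies the second wherever $*_8F_{\widetilde\n}^4\ne24$.

Our proof needs neither that identity nor the splitting.
Write $F_{\widetilde\n}=\ii(dt\wedge a+E)$, and let the form $(1+a)\wedge\exp E$
act on the octonion $1$ by Clifford multiplication.
The imaginary part of the result is the sum of the two expressions in \eqref{eq:Spin7},
suitably normalized.
Now $(1+a)\wedge\exp E$ is a Clifford product of $\exp E$ and a factor of degree at most one,
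and $\exp(-E)$ inverts $\exp E$ up to a scalar.
So we can solve for $a$, and the answer is the flow equation.
Finally, one of the two expressions is odd in $(a,E)$ and the other is even,
so a change of sign separates them.

The tools are classical.
The role of the exterior exponential of a 2-form in the Clifford algebra goes back to Lipschitz;
see Lounesto \cite{Lou}.
The idea of letting it act on a spinor to study nonlinear instanton equations comes from the theory of D-branes.
Bergshoeff, Kallosh, Ort\'in and Papadopoulos \cite{BKOP} expressed the dependence of the
supersymmetry condition on the curvature as a spin rotation,
and Mari\~no, Minasian, Moore and Strominger \cite{MMMS} applied this to special holonomy,
using octonions for $G_2$ and $\Spin$.
What we add is the use of these tools to solve \eqref{eq:Spin7} on the cylinder.
The facts that we need about them are proved below.

Section \ref{sec:grad} writes out the two equations to be compared.
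This only unwinds the definitions, in the same way as the first steps of \cite[Section 4]{Kaw}.
Appendix \ref{app} proves that they are equivalent at each point.
The equivalence holds without the nondegeneracy assumption of \cite[Proposition A.3]{Kaw},
which gives the additional statement in Theorem \ref{thm:main} (2).

\section{The gradient flow and the cylinder}\label{sec:grad}

We identify vectors with 1-forms by $g$, so that the interior product $i(b)$ is adjoint to $b\wedge\cdot\,$.
To a real 2-form $E$ on $X$ we attach a skew-symmetric endomorphism $A$,
a function $\rho$ and a 1-form $\xi$:
\begin{equation}\label{eq:data}
Av=i(v)E,\qquad
\rho=1-\frac12\la E^2,\psi\ra,\qquad
\xi=*\Bigl(\frac16E^3-E\wedge\psi\Bigr).
\end{equation}
Since $A$ is skew-symmetric, $I\pm A$ are invertible, where $I$ is the identity.
Let $(L,h)\to X$ be a Hermitian line bundle and $\cA_0$ its space of Hermitian connections.
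For $\n\in\cA_0$, we always take $E=-\ii F_\n$ in \eqref{eq:data}.

\subsection{The $\Spin$-dDT equation for a path of connections}

A smooth path $\n_t=\n_0+\ii\,a_t\cdot\id_L$ in $\cA_0$ defines a connection $\widetilde\n$
on the pullback of $L$ to $\R\times X$. Its curvature is $\ii R$, where
\[
R=dt\wedge\dot a_t+E_t,\qquad \dot a_t=\partial a_t/\partial t,\qquad E_t=-\ii F_{\n_t}.
\]
For a 1-form $a$ and a 2-form $E$, define 1-forms $P=P(a,E)$ and $Q=Q(a,E)$ by requiring that, for all $b$,
\begin{equation}\label{eq:PQ}
\begin{aligned}
\la P,b\ra&=\la a,b\ra+\la E,i(b)\varphi\ra-\frac12\la a\wedge E^2,b\wedge\psi\ra-\frac16\la E^3,*b\ra,\\
\la Q,b\ra&=\la a\wedge E,i(b)\psi\ra-\frac12\la E^2,b\wedge\varphi\ra.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cyl}
For the connection $\widetilde\n$, the equations \eqref{eq:Spin7} read
$P(\dot a_t,E_t)=Q(\dot a_t,E_t)=0$.
\end{lemma}

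\begin{proof}
We use the standard description of the two summands (see \cite[Lemma 3.4]{KYFM}):
\[
\Lambda^2_7=\{dt\wedge b+i(b)\varphi\mid b\in T^*X\},\qquad
\Lambda^4_7=\{dt\wedge i(b)\psi-b\wedge\varphi\mid b\in T^*X\}.
\]
Put $a=\dot a_t$ and $E=E_t$. Then \eqref{eq:Spin7} says that
\[
R-\frac16*_8R^3=dt\wedge\Bigl(a-\frac16*E^3\Bigr)+E-\frac12*(a\wedge E^2),
\qquad
\frac12R^2=dt\wedge a\wedge E+\frac12E^2
\]
are orthogonal to $\Lambda^2_7$ and $\Lambda^4_7$, respectively.
As $*(i(b)\varphi)=b\wedge\psi$, their inner products with the elements displayed above
are $\la P,b\ra$ and $\la Q,b\ra$.
\end{proof}

\subsection{The functional and its gradient}

From now on, $X$ is compact and $d\psi=0$.
The Karigiannis--Leung functional $\cF:\cA_0\to\R$ is determined, up to a constant, by
\begin{equation}\label{eq:dF}
(d\cF)_\n(\ii\,b)=\int_X\ii\,b\wedge\Bigl(\frac16F_\n^3+F_\n\wedge\psi\Bigr)
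=\int_X\la\xi,b\ra\,\vol .
\end{equation}
It exists because $\cA_0$ is affine and the derivative of the right hand side in the direction $\ii\,b'$,
namely $\int_Xb\wedge db'\wedge(E^2/2-\psi)$, is symmetric in $b$ and $b'$ by Stokes' theorem.

Following \cite{Kaw}, call $\n$ \textbf{almost calibrated} if
$\rho=1+*(\varphi\wedge F_\n^2)/2$ is positive everywhere,
and give the set $\cA_{ac}$ of such connections the metric
\[
\cG_\n(\ii\,a,\ii\,b)=\int_X\la a,b\ra_\n\,\rho\,\vol .
\]
Here $\la\cdot,\cdot\ra_\n$ is the inner product on 1-forms dual to $(I+A)^*g$,
the metric of the $G_2$-structure $(I+A)^*\varphi$.
Since $g((I+A)u,(I+A)v)=g((I-A^2)u,v)$, we have
\begin{equation}\label{eq:metric}
\la a,b\ra_\n=\la(I-A^2)^{-1}a,b\ra .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\{\n_t\}_{t\in\R}$ be a smooth path in $\cA_0$, and let $\widetilde\n$ be the associated connection on $\R\times X$.
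\begin{enumerate}
\item
Suppose that the path lies in $\cA_{ac}$.
Then $\partial\n_t/\partial t=(\operatorname{grad}_\cG\cF)_{\n_t}$ for all $t$
if and only if $\widetilde\n$ is a $\Spin$-dDT connection.
\item
If $\widetilde\n$ is a $\Spin$-dDT connection and $\n_t\in\cA_{ac}$ for one value of $t$,
then the whole path lies in $\cA_{ac}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:dF} and \eqref{eq:metric}, the gradient of $\cF$ is $\ii\,\rho^{-1}(I-A^2)\xi$.
The flow equation is therefore
\[
\rho\,\dot a_t=(I-A^2)\xi,
\]
where $A,\rho,\xi$ are formed from $E_t$.
By Proposition \ref{prop:main}, this holds if and only if $P(\dot a_t,E_t)=Q(\dot a_t,E_t)=0$,
and (1) follows from Lemma \ref{lem:cyl}.
The same proposition shows that $\rho$ has no zero on $\R\times X$ when $\widetilde\n$ is a $\Spin$-dDT connection.
Its sign is then constant on each line $\R\times\{x\}$, which gives (2).
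\end{proof}

\appendix
\section{Octonionic computations}\label{app}

We work in one tangent space $V\cong V^*$, with an oriented orthonormal basis $e_1,\dots,e_7$ in which
\begin{equation}\label{eq:phi}
\varphi=e_{123}+e_{145}+e_{167}+e_{246}-e_{257}-e_{347}-e_{356}.
\end{equation}
Here $e_{i_1\cdots i_k}=e_{i_1}\wedge\cdots\wedge e_{i_k}$. Forms of different degrees are taken to be orthogonal.
The cross product is defined by $\la u\times v,w\ra=\varphi(u,v,w)$,
and it satisfies the usual identity $v\times(v\times w)=\la v,w\ra v-|v|^2w$.

Let $\Oc=\R\oplus V$, with projections $\Re$ and $\Im$ onto the two summands.
Left octonion multiplication by $v\in V$ is the endomorphism
\[
\gamma(v)(r+w)=-\la v,w\ra+rv+v\times w\qquad(r\in\R,\ w\in V).
\]
The identity above says that $\gamma(v)^2=-|v|^2\,\id$.
Thus the $\gamma(e_i)$ anticommute and square to $-\id$.
Extend $\gamma$ linearly to all forms by $\gamma(1)=\id$ and
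$\gamma(e_{i_1\cdots i_k})=\gamma(e_{i_1})\cdots\gamma(e_{i_k})$ for distinct indices.
For $v\in V$ and a $k$-form $\alpha$, we have the familiar rules
\begin{equation}\label{eq:cliff}
\gamma(v)\gamma(\alpha)=\gamma\bigl(v\wedge\alpha-i(v)\alpha\bigr),\qquad
\gamma(\alpha)\gamma(v)=(-1)^k\gamma\bigl(v\wedge\alpha+i(v)\alpha\bigr),
\end{equation}
which are immediate on basis elements (see also \cite[Chapter I, Proposition 3.9]{LM}).
By the first rule, $\gamma(v_1\wedge\cdots\wedge v_k)=\gamma(v_1)\cdots\gamma(v_k)$
for any mutually orthogonal vectors $v_j$.

Fix $a\in V$ and $E\in\Lambda^2V$.
Define $A,\rho,\xi,P,Q$ by \eqref{eq:data} and \eqref{eq:PQ}, and let
$\exp E=1+E+E^2/2+E^3/6$ be the exponential in the exterior algebra.

\begin{lemma}\label{lem:dictionary}
We have
\begin{align}
\Im\bigl(\gamma((1+a)\wedge\exp E)\,1\bigr)&=P+Q,\label{eq:Im}\\
\gamma(\exp(-E))\,1&=\rho+(I-A)\xi.\label{eq:s}
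\end{align}
\end{lemma}

\begin{proof}
Put $\Omega=1-\varphi-\psi+\vol$.
We first verify the standard fact that, for every form $\alpha$,
\begin{equation}\label{eq:Re}
\Re(\gamma(\alpha)1)=\la\alpha,\Omega\ra .
\end{equation}
This holds in degrees at most 3, since for distinct indices
$\gamma(e_i)1=e_i$, $\gamma(e_{ij})1=e_i\times e_j$ and $\Re(\gamma(e_{ijk})1)=-\varphi(e_i,e_j,e_k)$.
Applying $\gamma(e_7),\dots,\gamma(e_1)$ in turn to $1$ produces
$e_7,\,e_1,\,e_4,\,-1,\,-e_3,\,-e_1,\,1$.
So $\gamma(\vol)$ fixes $1$. It also commutes with every $\gamma(v)$, and hence is the identity.
For a basis monomial $\alpha$ of degree $k$, it follows that
$\gamma(*\alpha)=\gamma(\alpha)^{-1}=\pm\gamma(\alpha)$, with the plus sign for $k=0,3$.
As $*\Omega=\Omega$ and both sides of \eqref{eq:Re} vanish for $k=1,2$,
this gives \eqref{eq:Re} in degrees 4 to 7.

For $b\in V$ and $x\in\Oc$, we have $\la\Im x,b\ra=-\Re(\gamma(b)x)$.
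Hence \eqref{eq:cliff} and \eqref{eq:Re} give
\[
\la\Im(\gamma(\alpha)1),b\ra
=\la\alpha,\,b\wedge\Omega-i(b)\Omega\ra
=\la\alpha,\ b+i(b)\varphi+i(b)\psi-b\wedge\varphi-b\wedge\psi-*b\ra .
\]
For $\alpha=(1+a)\wedge\exp E$, these are the six terms in \eqref{eq:PQ}. This proves \eqref{eq:Im}.

By \eqref{eq:Re} and \eqref{eq:Im}, we have $\gamma(\exp(-E))1=\rho-P(0,E)+Q(0,E)$.
The definition of $\xi$ reads
\[
\la\xi,b\ra=\frac16*(b\wedge E^3)-\la b\wedge E,\varphi\ra ,
\]
so $P(0,E)=-\xi$. Replace $b$ by $Ab$ in this formula.
Since $Ab\wedge E^3=i(b)E^4/4=0$ and $Ab\wedge E=i(b)E^2/2$, we get
$\la\xi,Ab\ra=-\la E^2,b\wedge\varphi\ra/2=\la Q(0,E),b\ra$.
Thus $Q(0,E)=-A\xi$, and \eqref{eq:s} follows.
\end{proof}

The next lemma contains the two classical properties of $\exp E$ that we need (compare \cite{Lou}).

\begin{lemma}\label{lem:exp}
The operator $\gamma(\exp E)\gamma(\exp(-E))$ is a positive multiple of the identity.
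Moreover, with $c=(I+A)^{-1}a$,
\begin{equation}\label{eq:factor}
\gamma((1+a)\wedge\exp E)=\gamma(\exp E)\,\gamma(1+c).
\end{equation}
\end{lemma}

\begin{proof}
Write $E=\sum_{j=1}^3\lambda_jf_{2j-1}\wedge f_{2j}$ with $f_1,\dots,f_6$ orthonormal.
The operators $J_j=\gamma(f_{2j-1})\gamma(f_{2j})$ commute and square to $-\id$,
and $\gamma(\exp(\pm E))=\prod_j(\id\pm\lambda_jJ_j)$.
The product of these two operators is $\prod_j(1+\lambda_j^2)\,\id$.

Since $i(c)\exp E=Ac\wedge\exp E$, the second rule in \eqref{eq:cliff} gives
$\gamma(\exp E)\gamma(c)=\gamma((c+Ac)\wedge\exp E)=\gamma(a\wedge\exp E)$.
Adding $\gamma(\exp E)$ yields \eqref{eq:factor}.
\end{proof}

\begin{proposition}\label{prop:main}
For any $a\in V$ and $E\in\Lambda^2V$, the following are equivalent:
\[
\textup{(i)}\ \ P=Q=0,\qquad
\textup{(ii)}\ \ P+Q=0,\qquad
\textup{(iii)}\ \ \rho\,a=(I-A^2)\xi .
\]
When they hold, $\rho\neq0$.
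\end{proposition}

\begin{proof}
Put $c=(I+A)^{-1}a$ and $s=\gamma(\exp(-E))1$, so that $s=\rho+(I-A)\xi$ by \eqref{eq:s}.
By Lemma \ref{lem:exp}, $s\ne0$, and $\gamma(\exp E)$ is an invertible operator
carrying the line $\R s$ onto $\R$.
Using \eqref{eq:Im} and \eqref{eq:factor}, and then comparing real parts, we find
\[
P+Q=0\iff\gamma(\exp E)(1+c)\in\R\iff 1+c\in\R s\iff s=\rho\,(1+c).
\]
The last equation forces $\rho\ne0$.
It says exactly that $\rho\,c=(I-A)\xi$, and applying the invertible map $I+A$ turns this into (iii).
Hence (ii) and (iii) are equivalent.

Clearly (i) implies (ii). Conversely, replacing $(a,E)$ by $(-a,-E)$ changes
$(A,\rho,\xi)$ into $(-A,\rho,-\xi)$, and so leaves condition (iii) unchanged,
while it changes $(P,Q)$ into $(-P,Q)$.
Therefore (iii) implies both $P+Q=0$ and $-P+Q=0$, which is (i).
\end{proof}

\begin{thebibliography}{MMMS00}

\bibitem[BKOP97]{BKOP}
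E. Bergshoeff, R. Kallosh, T. Ort\'in and G. Papadopoulos,
\emph{$\kappa$-symmetry, supersymmetry and intersecting branes},
Nuclear Phys. B \textbf{502} (1997), 149--169.

\bibitem[Don02]{Don}
S. K. Donaldson,
\emph{Floer homology groups in Yang--Mills theory},
Cambridge Tracts in Mathematics 147, Cambridge University Press, 2002.

\bibitem[KL09]{KL}
S. Karigiannis and N. C. Leung,
\emph{Hodge theory for $G_2$-manifolds: intermediate Jacobians and Abel--Jacobi maps},
Proc. Lond. Math. Soc. (3) \textbf{99} (2009), 297--325.

\bibitem[Kaw23]{Kaw}
K. Kawai,
\emph{Some observations on deformed Donaldson--Thomas connections},
Ann. Inst. Fourier, online first (2026), doi:10.5802/aif.3753.
Numbering refers to arXiv:2309.11794.

\bibitem[KY21a]{KYFM}
K. Kawai and H. Yamamoto,
\emph{The real Fourier--Mukai transform of Cayley cycles},
arXiv:2101.03984.

\bibitem[KY21b]{KYdef}
K. Kawai and H. Yamamoto,
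\emph{Deformation theory of deformed Donaldson--Thomas connections for ${\rm Spin}(7)$-manifolds},
arXiv:2101.03986.

\bibitem[LM89]{LM}
H. B. Lawson and M.-L. Michelsohn,
\emph{Spin geometry},
Princeton Mathematical Series 38, Princeton University Press, 1989.

\bibitem[LL09]{LL}
J.-H. Lee and N. C. Leung,
\emph{Geometric structures on $G_2$ and ${\rm Spin}(7)$-manifolds},
Adv. Theor. Math. Phys. \textbf{13} (2009), 1--31.

\bibitem[Lou87]{Lou}
P. Lounesto,
\emph{Cayley transform, outer exponential and spinor norm},
Rend. Circ. Mat. Palermo (2) Suppl. No. 16 (1987), 191--198.

\bibitem[MMMS00]{MMMS}
M. Mari\~no, R. Minasian, G. Moore and A. Strominger,
\emph{Nonlinear instantons from supersymmetric $p$-branes},
J. High Energy Phys. (2000), no. 01, 005; arXiv:hep-th/9911206.

\end{thebibliography}

\end{document}
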